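# Factorization Is Modular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that factorization is a modular property of extensions of the λ-calculus by higher-order pattern rules: if several such extensions satisfy head factorization, so does their union. No commutation between the extensions is required. They may share constants and overlap, and they need not be left-linear, confluent, or terminating. The same holds by value, for left and weak factorization, and for probabilistic extensions.

The result comes from a test for factorization that is both necessary and sufficient, and that asks for one finite derivation per rule. We first develop it for arbitrary rewriting systems with binders. There it characterizes the systems that still factorize after adding one fresh projection rule and inert pairs. We then show that β-reduction can play the role of that rule.

**Keywords.** Lambda calculus, higher-order rewriting, factorization, standardization, modularity.

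## 1 Introduction

A calculus for a programming language is usually assembled from parts. One starts from β-reduction and adds rules for data, recursion, effects, or optimizations. One would like the properties of the parts to pass to the whole, but they seldom do. Confluence is preserved by disjoint unions of first-order systems [22], yet it can be lost by sharing symbols or by adding β [14]. Termination can be lost even in a disjoint first-order union [23]. This paper shows that a third basic property behaves much better.

**Factorization.** Divide the steps of a calculus into essential ones, $\to_e$, and internal ones, $\to_i$. The calculus *factorizes* if

$$\to^*\ \subseteq\ \to_e^*\cdot\to_i^*.$$

The classical instances are head factorization for β [5] and left factorization for Plotkin's $\beta_v$ [21]. They connect unrestricted reduction to evaluation, and they are the usual starting point for standardization and normalization theorems.

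**Linear Swaps.** Accattoli, Faggian, and Guerrieri [3] gave a modular technique for factorization. The union of two factorizing reductions factorizes if their steps satisfy two commutation conditions, called *linear swaps*. As they point out, the conditions are sufficient but not necessary. Moreover, factorization of each component, including β, has to be proved by other means.

Two questions remain. Exactly when does an extension of the λ-calculus factorize? And how much commutation is really needed to combine two extensions that do?

**Contributions of this Paper.** We answer both questions for *pattern rules*, that is, rules $c\,p_1\cdots p_n\mapsto r$ where $c$ is a constant and the $p_j$ are β-normal higher-order patterns (Sect. 5). The answer to the second question is that no commutation is needed.

> **Modularity** (Theorem 5.3). Let $(\Gamma_j)_{j\in J}$ be sets of pattern rules. If every $\beta\cup\Gamma_j$ satisfies head factorization, then so does $\beta\cup\bigcup_j\Gamma_j$. The same holds for $\beta_v$ with left or with weak factorization.

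The answer to the first is a test (Theorem 5.2). Given a rule $\ell\mapsto r$, hide every node of $\ell$ behind a *delay*, which can be removed only in essential position. The rule passes the test if the delayed left-hand side has a standard reduction to $r$. An extension factorizes if and only if all its rules pass. The test assumes no earlier factorization theorem, not even the one for β.

**Why It Works.** A rule that passes the test still passes when other rules are added. Modularity therefore follows once the test is known to be necessary, and this is where β matters. A β-redex can delay any subterm, and no pattern can look inside that redex. An extension that factorizes in the presence of β must then be able to handle a delay about which it knows nothing. In particular, it can handle the delays caused by any other extension.

**Beyond Pattern Rules.** The test makes sense for every rewriting system with binders, including those whose left-hand sides contain β-redexes, such as the shuffling calculus. In this generality factorization is not modular (Example 6.5), but we identify the obstruction exactly. A system passes the test if and only if it still factorizes after adding a fresh projection $X\lhd Y\mapsto X$ and inert pairs. These systems are closed under arbitrary unions (Theorem 4.4). The results also extend to probabilistic rules (Theorem 7.1).

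**Related Work.** Linear swaps have been applied to the bang calculus [10] and to the computational core [11]. Other techniques for factorization rest on parallel reduction [2], on termination of the modules [1, 4], or on commutation diagrams [20]. Decreasing diagrams have recently been proved complete for confluence [8], but they are incomplete for commutation [9], and factorization is a form of commutation. To our knowledge, no unconditional modularity theorem for factorization was known, nor a complete test with one finite derivation per rule.

Several of our ingredients are classical.

- The inductive presentation of standard reduction follows Plotkin [21] and Kashima [13]. Deriving it from factorization is Mitschke's argument [17].
- The rule format is that of Klop's combinatory reduction systems [14]. Essential positions are specified as in Lucas's context-sensitive rewriting [16], with an optional evaluation order.
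- The easy special case in Proposition 6.1 is close to Klop's left-normality and to Lucas's canonical replacement maps.

Two analogies should also be credited. Our fresh projection plays the role that the two projections of a fresh symbol play in the modular termination theorems of Gramlich and Ohlebusch [12, 19]. And reasoning from formal hypotheses, so that a result survives language extensions, is a known idea in process algebra [7, 18].

## 2 Preliminaries

We fix one syntax for both call-by-name and call-by-value.

**Terms and Metaterms.** A signature gives each symbol $f$ a number of arguments, and a number of variables bound in each argument. Each metavariable $Z$ has an arity. *Metaterms*, taken up to α-equivalence, are

$$M,N\ ::=\ x\ \mid\ f(\vec x_1.M_1,\dots,\vec x_n.M_n)\ \mid\ Z[M_1,\dots,M_k].$$

*Terms* $t,s$ are metaterms without metavariables. The *root* of a metaterm is its outermost variable, symbol, or metavariable. We often leave binders implicit and write $f(\vec M)$.

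**Values.** A signature is either *by name* or *by value*.

- By name, every metaterm is a value, and nothing is marked.
- By value, some symbols and metavariables are *marked*. The values are the variables and the metaterms with a marked root.

Arguments of metavariables must be values, and substitutions $\{\vec x:=\vec u\}$ always substitute values.

A *valuation* $\theta$ maps each $k$-ary metavariable $Z$ to some $x_1\dots x_k.M$, where $M$ is a value if $Z$ is marked. It acts homomorphically and without capture, with $Z[\vec u]\theta=M\{\vec x:=\vec u\theta\}$. Substitutions and valuations send values to values.

**Rules.** A *rule* $\ell\mapsto r$ is a pair of metaterms without free variables such that:

- the root of $\ell$ is a symbol;
- each metavariable in $\ell$ is applied to distinct bound variables;
- each metavariable of $r$ occurs in $\ell$.

Metavariables may be repeated in $\ell$. They may also omit variables that are in scope, which expresses side conditions such as that of η. A *calculus* $R$ is a signature with a possibly infinite set of rules. Its steps are $C\langle\ell\sigma\rangle\to C\langle r\sigma\rangle$, for a context $C$ and a valuation $\sigma$.

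**Essential Steps.** The signature also declares some arguments of each symbol *active*, and some symbols *sequential*. An argument of $f(\vec M)$ is *enabled* if it is active and, when $f$ is sequential, all active arguments to its left are values.

A position, or a context, is *essential* if its path from the root goes only through enabled arguments of symbols. In particular the root is essential, and no position below a metavariable is. A step is *essential* ($\to_e$) if its context is essential, and *internal* ($\to_i$) otherwise. The calculus *factorizes* if $\to^*\subseteq\to_e^*\cdot\to_i^*$ on terms.

The following facts are immediate, and we use them freely.

**Property 2.1.**

1. An internal step preserves the root and reduces one of its arguments.
2. Essential contexts are closed under composition, substitutions, and valuations. Hence essential steps are closed under essential contexts, substitutions, and valuations.

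In a *union* of calculi, we assume that all are by name or all are by value, and that their declarations agree on shared symbols.

**The λ-Calculus.** Here the symbols are application, abstraction, and any set of constants. The body of an abstraction is not active. There are three settings.

| Setting | Mode | Active arguments of application | Essential contexts |
|---|---|---|---|
| weak head | by name | the first | $E::=\langle\,\rangle\mid E\,t$ |
| left | by value | both, sequential | $E::=\langle\,\rangle\mid E\,t\mid v\,E$ |
| weak | by value | both, not sequential | $E::=\langle\,\rangle\mid E\,t\mid t\,E$ |

By value, abstraction and the constants are marked. The rule $(\lambda x.Z[x])\,X\mapsto Z[X]$ is β by name. By value, with $X$ marked, it is $\beta_v$. Head contexts $\lambda\vec x.\langle\,\rangle\,\vec t$ are reduced to the weak head setting in Lemma 5.1.

**Standard Reduction.** The relation $\Rightarrow$ on terms is defined inductively by

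$$\frac{}{x\Rightarrow x}\ (\mathsf{var})\qquad
\frac{t_1\Rightarrow s_1\ \cdots\ t_n\Rightarrow s_n}{f(\vec t)\Rightarrow f(\vec s)}\ (\mathsf{cong})\qquad
\frac{t\to_e t'\quad t'\Rightarrow s}{t\Rightarrow s}\ (\mathsf{exp}).$$

**Lemma 2.2 (Basic properties).**

1. *Reflexivity:* $t\Rightarrow t$.
2. *Inversion:* if $t\Rightarrow s$, then $t\to_e^*t'$ for some $t'$ such that $t'\Rightarrow s$ is derived by (var) or (cong). In particular, $t'$ and $s$ have the same root.
3. *Substitution:* if $t\Rightarrow s$ and $u_j\Rightarrow w_j$ for values $\vec u,\vec w$, then $t\{\vec x:=\vec u\}\Rightarrow s\{\vec x:=\vec w\}$.
4. *Sorting:* $\Rightarrow\ \subseteq\ \to_e^*\cdot\to_i^*$.

The routine proof is in Appendix A. Call a rule $\ell\mapsto r$ *admissible* if $t\Rightarrow\ell\sigma$ always implies $t\Rightarrow r\sigma$.

**Lemma 2.3 (Factorization as admissibility).** The following are equivalent:

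1. $R$ factorizes;
2. $\to^*\ =\ \Rightarrow$;
3. every rule of $R$ is admissible.

*Proof.* *1 implies 2.* One inclusion is sorting. For the other, let $t\to^*s$ and argue by induction on $s$. We have $t\to_e^*u\to_i^*s$ for some $u$. Then $u$ has the root of $s$, and each argument of $u$ reduces to the corresponding argument of $s$. The induction hypothesis gives $u\Rightarrow s$, and (exp) gives $t\Rightarrow s$.

*2 implies 1 and 3.* The first is sorting, and the second is transitivity of $\to^*$.

*3 implies 2.* By reflexivity, it suffices to show that $t\Rightarrow s\to s'$ implies $t\Rightarrow s'$. Use induction on the context of the step. For the empty context this is admissibility. Otherwise apply inversion, the induction hypothesis in one argument, and then (cong) and (exp). ∎

## 3 A Test for Factorization

Admissibility quantifies over all terms and all their standard reductions. Adding rules can destroy it, because new reductions to $\ell\sigma$ appear. The test replaces all these reductions by a single generic one.

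**Delayed Left-Hand Sides.** Fix a calculus $R$ and a rule $\ell\mapsto r$ of $R$. Let $p$ range over the positions of $\ell$, excluding those inside arguments of metavariables. Write $\varepsilon$ for the root position, and $\vec y_p$ for the variables bound above $p$.

For each $p$, take a fresh unmarked metavariable $D_p$ of arity $|\vec y_p|$, called a *delay*. If $\ell|_p=Z[\vec x]$, also take a fresh metavariable $Z_p$ of arity $|\vec y_p|$, marked exactly when $Z$ is. The *body* $B_p$ of the delay reveals one node of $\ell$:

$$B_p=\begin{cases}
f\big(\vec x_1.D_{p1}[\vec y_p,\vec x_1],\dots,\vec x_n.D_{pn}[\vec y_p,\vec x_n]\big)&\text{if }\ell|_p=f(\vec x_1.\ell_1,\dots,\vec x_n.\ell_n),\\
y&\text{if }\ell|_p=y,\\
Z_p[\vec y_p]&\text{if }\ell|_p=Z[\vec x].
\end{cases}$$

In the last case, let $\vec u|_p:=\vec x\{\vec y_p:=\vec u\}$. This selects from $\vec u$ the arguments on which $Z$ may depend.

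Different occurrences of $Z$ get different names $Z_p$, and each depends on all the variables in scope. This reflects that internal steps can make two subterms equal, or make a variable disappear.

**The Test.** A *source* is a metaterm whose metavariables are among the $D_p$ and $Z_p$. A *target* is a metaterm whose metavariables are among those of $\ell$. For sources, write $M\rightsquigarrow M'$ if $M\to_eM'$ by a rule of $R$, or if the step is an *unfolding*

$$E\langle D_p[\vec u]\rangle\ \rightsquigarrow\ E\langle B_p\{\vec y_p:=\vec u\}\rangle\qquad(E\text{ essential}).$$

The relation $\Rightarrow_\ell$ from sources to targets is defined by (var), by (cong) for symbols, by (exp) with $\rightsquigarrow$ in place of $\to_e$, and by

$$\frac{\vec u|_p\Rightarrow_\ell\vec w\quad\text{(componentwise)}}{Z_p[\vec u]\Rightarrow_\ell Z[\vec w]}\ (\mathsf{leaf}).$$

**Definition 3.1.** The rule $\ell\mapsto r$ *passes the test in $R$* if $D_\varepsilon\Rightarrow_\ell r$. The calculus $R$ *passes the test* if all its rules pass it in $R$.

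In practice, one evaluates $D_\varepsilon$ until its root matches that of $r$, and then does the same in the arguments.

**Example 3.2 (β passes).** By name,

$$D_\varepsilon\rightsquigarrow D_1\,D_2\rightsquigarrow(\lambda x.D_{11}[x])\,D_2\rightsquigarrow D_{11}[D_2]\rightsquigarrow Z_{11}[D_2].$$

Since $D_2\rightsquigarrow X_2\Rightarrow_\ell X$, rule (leaf) gives $Z_{11}[D_2]\Rightarrow_\ell Z[X]$.

**Theorem 3.3 (Soundness).** A rule that passes the test in $R$ is admissible in $R$. Hence a calculus that passes the test factorizes.

*Proof.* Let $t\Rightarrow\ell\sigma$, with the bound variables of $\ell$ chosen fresh for $t$ and $\sigma$. We construct, from the root downwards, terms $t_p$ and $t'_p$ such that

$$t_p\to_e^*t'_p\Rightarrow(\ell|_p)\sigma.$$

Start from $t_\varepsilon=t$. Given $t_p\Rightarrow(\ell|_p)\sigma$, obtain $t'_p$ by inversion. If the root of $\ell|_p$ is a symbol, then $t'_p$ has the same root. Its arguments are the terms $t_{pj}$, and $t_{pj}\Rightarrow(\ell|_{pj})\sigma$. If $\ell|_p$ is a variable, then $t'_p$ is that variable.

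Extend $\sigma$ to a valuation $\theta$ by

$$\theta(D_p)=\vec y_p.t_p,\qquad\theta(Z_p)=\vec y_p.t'_p.$$

This is legitimate: if $Z$ is marked, then $t'_p$ has the root of the value $(\ell|_p)\sigma$, so it is a value. In all three cases of the definition of $B_p$, we have $B_p\theta=t'_p$. Thus $D_p[\vec y_p]\theta\to_e^*B_p\theta$, and Property 2.1 gives

$$M\rightsquigarrow M'\quad\text{implies}\quad M\theta\to_e^*M'\theta.\tag{1}$$

We show that $M\Rightarrow_\ell N$ implies $M\theta\Rightarrow N\theta$, by induction on the derivation. The cases (var) and (cong) are immediate, and (exp) follows from (1).

For (leaf), let $\ell|_p=Z[\vec x]$. Apply the substitution property to $t'_p\Rightarrow Z[\vec x]\sigma$. On the left, substitute $\vec u\theta$ for $\vec y_p$. On the right, substitute $\vec w\theta$ for $\vec x$, and treat the other variables of $\vec y_p$ as on the left. The substituted values are related by the induction hypothesis or by reflexivity. The other variables do not occur in $Z[\vec x]\sigma$, so the result is $Z_p[\vec u]\theta\Rightarrow Z[\vec w]\theta$.

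Applying this to $D_\varepsilon\Rightarrow_\ell r$ gives $t\Rightarrow r\sigma$. The last claim follows by Lemma 2.3. ∎

## 4 Completeness and Modularity, Abstractly

For the converse, we represent sources and targets by actual terms, apply factorization to them, and read the result back as a derivation.

**Codings.** Fix $R$ and $\ell\mapsto r$ as before. Set aside some *reserved* variables: $z_0$, one $z_p$ for each position $p$, and one $z_Z$ for each metavariable of $\ell$. Sources, targets, and binders use only the remaining, *ordinary*, variables.

Let $R'$ be a calculus containing $R$. A *coding in $R'$* is a valuation into terms, written $M\mapsto\overline M$, such that for all sources $M$ and targets $N$:

- **(C1)** $\overline{D_\varepsilon}\to^*\overline\ell$.
- **(C2)** If $\overline M\to_et$, then $t=\overline{M'}$ for some $M'$ with $M\rightsquigarrow M'$.
- **(C3)** If $\overline M\to_i^*\overline N$, then $M\Rightarrow_\ell N$ is the conclusion of an instance of (var), (cong), or (leaf) in which every premise $M'\Rightarrow_\ell N'$ satisfies $\overline{M'}\to^*\overline{N'}$.

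Here the steps between codes are those of $R'$, while $\rightsquigarrow$ refers to $R$.

**Lemma 4.1 (Read-back).** Suppose that $R'$ factorizes and that there is a coding in $R'$. Then $\overline M\to^*\overline N$ implies $M\Rightarrow_\ell N$. In particular, $\ell\mapsto r$ passes the test in $R$.

*Proof.* By induction on $N$. Factorization and (C2) give $M\rightsquigarrow^*M_0$ with $\overline{M_0}\to_i^*\overline N$. By (C3), $M_0\Rightarrow_\ell N$ follows from premises whose targets are immediate subterms of $N$. These premises hold by the induction hypothesis. Conclude by (exp).

Finally, a coding is a valuation, so $\overline\ell\to\overline r$. With (C1), this gives $\overline{D_\varepsilon}\to^*\overline r$. ∎

**Matching Codes.** The delicate condition is (C2), because a rule might match a code by accident. Call a valuation *faithful* if, on sources, it is injective, preserves the set of ordinary free variables, and preserves and reflects being a value.

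Say that $M$ *has the shape* of a left-hand side $\ell'$ if, after naming binders alike, it agrees with $\ell'$ on all symbols and bound variables outside the metavariable occurrences of $\ell'$.

**Lemma 4.2 (Matching).** Let $M\mapsto\overline M$ be faithful and let $\ell'\mapsto r'$ be a rule. If a source $M$ has the shape of $\ell'$ and $\overline M=\ell'\sigma$, then $M=\ell'\rho$ for some $\rho$ with $\overline{r'\rho}=r'\sigma$.

*Proof.* For an occurrence $\ell'|_q=Y[\vec x]$, put $\rho(Y)=\vec x.M|_q$. We have $\vec x.\overline{M|_q}=\sigma(Y)$.

- By injectivity, $\rho(Y)$ does not depend on the chosen occurrence of $Y$.
- By preservation of free variables, the variables bound above $q$ that are free in $M|_q$ are among $\vec x$.
- By reflection of values, $M|_q$ is a value if $Y$ is marked.

So $\rho$ is a valuation and $M=\ell'\rho$. Since $\sigma$ is $\rho$ followed by the coding, $\overline{r'\rho}=r'\sigma$. ∎

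**One Universal Extension.** Let $R^+$ be $R$ with two fresh unmarked binary symbols, $\lhd$ and $\mathsf{pair}$, and one new rule

$$X\lhd Y\mapsto X\qquad(X,Y\text{ unmarked}).$$

By value, we also add a marked binary symbol $\mathsf{vpair}$. The new symbols bind nothing and have no active arguments. We call $R$ *stable* if $R^+$ factorizes.

**Lemma 4.3.** Every rule of $R$ has a coding in $R^+$.

*Proof.* Define tuples by $\langle t_1,\dots,t_k\rangle=\mathsf{pair}(t_1,\cdots\mathsf{pair}(t_k,z_0)\cdots)$. Put $\mathsf{box}_Z(t)=\mathsf{pair}(z_Z,t)$, using $\mathsf{vpair}$ instead when $Z$ is marked. From the leaves of $\ell$ upwards, define

$$\begin{aligned}
\overline{Z[\vec x]}&=\mathsf{box}_Z\big(\langle\vec x\rangle\big),\\
\overline{Z_p[\vec y_p]}&=\mathsf{box}_Z\big(\langle\vec y_p|_p\rangle\lhd\langle z_p,\vec y_p\rangle\big),\\
\overline{D_p[\vec y_p]}&=\overline{B_p}\lhd\langle z_p,\vec y_p\rangle.
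\end{aligned}\tag{2}$$

The code of $Z_p[\vec u]$ or $D_p[\vec u]$ has a fresh root, which tells the two apart and has the right marking. It also records $p$ and the codes of all the $\vec u$. By induction on sources, the valuation is faithful.

*(C1).* Firing the projections gives $\overline{D_p[\vec y_p]}\to^*\overline{\ell|_p}$, by induction on $\ell|_p$.

*(C2).* Essential positions do not go below fresh symbols, and coding preserves and reflects values. So an essential redex of $\overline M$ is $\overline{M_0}$ for a subterm $M_0$ in essential position in $M$.

If the redex is a projection, then $M_0$ is a delay and the step is its unfolding. Otherwise it is an instance of a left-hand side $\ell'$ of $R$. Since $\ell'$ contains no fresh symbol, $M_0$ has the shape of $\ell'$, and Lemma 4.2 applies.

*(C3).* The codes $\overline M$ and $\overline N$ have the same root. If it is a variable or a symbol of $R$, use (var) or (cong).

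Otherwise $N=Z[\vec w]$, so both codes are boxes. Comparing their first components gives $M=Z_p[\vec u]$ for the same $Z$. The second component of $\overline M$ is a projection, and it reduces to the tuple of the codes of $\vec w$. The projection must be fired along the way. So the tuple of the codes of $\vec u|_p$ reduces to the tuple of the codes of $\vec w$. Tuples reduce only componentwise, and (leaf) applies. ∎

**Theorem 4.4 (Modular factorization, abstractly).** For any calculus $R$, the following are equivalent:

1. $R$ is stable;
2. $R$ passes the test;
3. $R\cup S$ factorizes for every stable calculus $S$.

Stable calculi factorize, and any union of stable calculi is stable.

*Proof.* A derivation of $D_\varepsilon\Rightarrow_\ell r$ remains a derivation when symbols and rules are added. So the calculi that pass the test are closed under unions.

Let $K$ consist of the new symbols and the new rule of $R^+$. It passes the test, because $D_\varepsilon\rightsquigarrow D_1\lhd D_2\rightsquigarrow D_1\rightsquigarrow X_1\Rightarrow_\ell X$. Thus if $R$ passes the test, so does $R^+=R\cup K$, and $R$ is stable by Theorem 3.3. Conversely, a stable calculus passes the test by Lemmas 4.1 and 4.3.

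This proves that 1 and 2 are equivalent. With Theorem 3.3, it also gives the final sentence and shows that 1 implies 3. For the converse, take $S=K$. ∎

## 5 Extensions of the λ-Calculus

We now show that, for pattern rules, β already provides the projection and the pairs. We work in any of the three settings of Sect. 2, and by value we write β for $\beta_v$.

**Pattern Rules.** Patterns are generated by

$$p\ ::=\ Z[\vec x]\ \mid\ \lambda x.p\ \mid\ a\,p_1\cdots p_n\qquad(n\ge0,\ a\text{ a constant or a bound variable}).$$

A *pattern rule* is a rule $c\,p_1\cdots p_n\mapsto r$, with $c$ a constant and $n\geq0$. By value, we require that each *marked* metavariable of the left-hand side occurs there once, and not under an abstraction. There is no such restriction on unmarked metavariables, and so none by name. Right-hand sides are arbitrary.

A *pattern extension* is a calculus $\beta\cup\Gamma$, where $\Gamma$ is a set of pattern rules. In such a calculus, variables and abstractions are never redexes. This has the following consequence, proved in Appendix A.

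**Lemma 5.1 (Head and weak head).** By name, a pattern extension satisfies head factorization if and only if it satisfies weak head factorization.

**Theorem 5.2 (A complete test).** A pattern extension factorizes if and only if it passes the test. In particular, every factorizing pattern extension is stable.

*Proof.* By Theorem 3.3 and Lemma 4.1, it suffices to give, for each rule, a coding in the extension itself. We use the equations (2) again, now reading

$$a\lhd b:=(\lambda w.a)\,b,\qquad\langle\vec t\,\rangle:=\lambda w.w\,\vec t,\qquad\mathsf{box}_Z(t):=z_Z\,(\lambda w.t),$$

where $w$ is fresh. There is one exception. A marked $Z$ has a single occurrence $p$, and both $Z$ and $Z_p$ have arity zero. In this case we put $\overline Z=\overline{Z_p}=z_Z$.

The second argument of every $\lhd$ in (2) is an abstraction, so these projections are also redexes by value. We need three observations.

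- **(a)** If $\overline M$ is an abstraction, so is $M$. If $\overline M=a\,t_1\cdots t_n$, where $a$ is a constant or an ordinary variable, then $M=a\,M_1\cdots M_n$ with $\overline{M_j}=t_j$. Indeed, the code of a metavariable occurrence is a β-redex or is headed by a reserved variable.
- **(b)** The variables $z_p$, and $z_Z$ for unmarked $Z$, are not codes. By (a), no tuple $\langle z_p,\dots\rangle$ is a code either.
- **(c)** Tuples reduce only componentwise, because abstractions and variable-headed terms are not redexes.

*Faithfulness.* By (b), the code of $D_p[\vec u]$ or of an unmarked $Z_p[\vec u]$ is never the code of an application. Such a code determines its metavariable and the codes of its arguments. For marked $Z$, the variable $z_Z$ determines the unique $Z_p$. Injectivity on sources follows by induction. The conditions on free variables and values are clear from the definitions.

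*(C1)* is as in Lemma 4.3.

*(C2).* Consider the code of a metavariable occurrence. Its only possible essential positions, apart from its root, hold its immediate subterms. These are variables or abstractions, so they are not redexes. Hence an essential redex of $\overline M$ is $\overline{M_0}$ for a subterm $M_0$ in essential position in $M$.

Suppose it is a β-redex. Either $M_0$ is a delay, and the step is its unfolding, or $M_0$ is an application. In the second case $M_0$ has the shape of the β-rule by (a), and Lemma 4.2 applies.

Suppose it is a redex of a pattern rule. By (a) and induction on the left-hand side, $M_0$ has the shape of that left-hand side. Again Lemma 4.2 applies.

*(C3).* Let $\overline M\to_i^*\overline N$. The root is preserved. If it is an application, the root of its left argument is preserved too, since that argument is always enabled. We go through the cases.

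- $M$ is not a delay $D_p[\vec u]$. Otherwise, by (c), the right argument of $\overline N$ would contain $z_p$, which occurs in no code of a target.
- If one of the two codes is a variable, they are equal. Use (var) if the variable is ordinary. If it is $z_Z$ with $Z$ marked, use (leaf) without premises.
- If one code has the form $z_Z\,t$ with $Z$ unmarked, so does the other. By (b), $M=Z_p[\vec u]$ and $N=Z[\vec w]$. The projection in the first box reduces to the tuple in the second, so it is fired along the way. By (c), the codes of $\vec u|_p$ reduce to those of $\vec w$. Use (leaf).
- Otherwise $M$ and $N$ have the same symbol at the root. Use (cong). ∎

**Theorem 5.3 (Factorization is modular).** Let $(\Gamma_j)_{j\in J}$ be any family of sets of pattern rules.

1. If every $\beta\cup\Gamma_j$ satisfies head factorization, so does $\beta\cup\bigcup_j\Gamma_j$.
2. If every $\beta_v\cup\Gamma_j$ satisfies left (resp. weak) factorization, so does $\beta_v\cup\bigcup_j\Gamma_j$.

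*Proof.* Each component is stable by Theorem 5.2, so the union factorizes by Theorem 4.4. For head factorization, use Lemma 5.1 on the components and on the union. ∎

In particular, every set of pattern rules has a *largest* subset that factorizes together with β, namely the union of all such subsets.

**Complexity.** As defined, factorization is a $\Pi^0_2$ statement: for every reduction there is a factorized one. The test removes the universal quantifier. The existential one cannot be removed.

**Corollary 5.4.** Head factorization of finite pattern extensions is $\Sigma^0_1$-complete.

*Proof.* It is witnessed by finitely many finite derivations, so it is $\Sigma^0_1$.

For hardness, let $t$ be a closed λ-term without constants, and take the rules $f\,b\mapsto c$ and $f\,X\mapsto t\,c$. The second rule passes the test, and so does β. For the first, the steps $D_\varepsilon\rightsquigarrow^*f\,D_2\rightsquigarrow t\,c$ are forced. So it passes exactly when $t\,c\to_e^*c$. By factorization of β, this means $t\,c\to_\beta^*c$. The latter is $\Sigma^0_1$-hard, by λ-definability of the partial recursive functions [5]. ∎

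## 6 Case Studies and Counterexamples

**Rules that Pass Directly.** Call a rule $\ell\mapsto r$ *direct* if:

- each metavariable occurs once in $\ell$, applied to all the variables bound above it;
- every position of $\ell$ is essential, except possibly those of unmarked metavariables.

**Proposition 6.1.** A direct rule passes the test in every calculus that contains it.

The proof is in Appendix A. The following rules are direct by inspection. Here $V$ is marked, and the by-value rules are direct in both the left and the weak setting.

| Calculus | Rules |
|---|---|
| λ-calculus | β, $\beta_v$ |
| Non-deterministic choice, by name [15] | $\oplus XY\mapsto X$ and $\oplus XY\mapsto Y$ |
| Fixpoint, by name | $\mathsf Y X\mapsto X(\mathsf YX)$ |
| Fixpoint, by value | $\mathsf ZV\mapsto\lambda x.V(\mathsf ZV)x$ |
| Shuffling, by value [6] | $(\lambda x.Z[x])XY\mapsto(\lambda x.Z[x]Y)X$ and $V((\lambda x.Z[x])X)\mapsto(\lambda x.V\,Z[x])X$ |

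This recovers the non-probabilistic case studies of [3], and shows that these calculi are stable. For instance, the shuffling rules are not pattern rules, but they can be added to *any* factorizing by-value pattern extension without losing factorization.

**Rules that Need Other Rules.** In general, the derivation for one rule uses the rest of the calculus.

**Example 6.2 (No linear swap).** By name, consider a predecessor that evaluates its argument by passing itself as a continuation:

$$\mathsf{pred}\,X\mapsto X\,\mathsf{pred},\qquad\mathsf S\,X\,K\mapsto K\,(\mathsf S\,X),\qquad\mathsf{pred}\,(\mathsf S\,X)\mapsto X.$$

The first two rules are direct. The third passes the test because

$$D_\varepsilon\rightsquigarrow^*\mathsf{pred}\,D_2\rightsquigarrow D_2\,\mathsf{pred}\rightsquigarrow^*\mathsf S\,D_{22}\,\mathsf{pred}\rightsquigarrow\mathsf{pred}\,(\mathsf S\,D_{22})\rightsquigarrow D_{22}\rightsquigarrow X_{22}.$$

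So the extension satisfies head factorization.

The root linear swap of [3] fails here. With $I=\lambda x.x$, we have $\mathsf{pred}\,(I(\mathsf Sx))\to_i\mathsf{pred}\,(\mathsf Sx)\to_ex$. The swap would require one head step by a new rule, followed by β-steps to $x$. But the only such head step gives $I(\mathsf Sx)\,\mathsf{pred}$, which does not β-reduce to $x$.

**Example 6.3 (Non-left-linear rules).** The rule $\oplus XX\mapsto X$ passes the test in the presence of $\oplus XY\mapsto X$. By contrast, in $\beta\cup\{\mathsf{eq}\,X\,X\mapsto c\}$ the test is stuck at $\mathsf{eq}\,D_{12}\,D_2$. By Theorem 5.2, this refutes head factorization.

**Subtleties.** The last two examples, both by name, show why the results have the form they do.

**Example 6.4 (The test must recurse).** Take

$$f\,b\mapsto g\,c,\qquad f\,X\mapsto g\,(f\,X\,I),\qquad g\,X\,K\mapsto K\,X.$$

Whenever $t\to^*b$, we have $f\,t\,I\to^*c$, and therefore $f\,t\to_eg\,(f\,t\,I)\to_i^*g\,c$. So the first rule seems harmless at the top level. Yet the only essential reduction from $f\,(Ib)\,I$ is a cycle that avoids $c$, and factorization fails. It is not enough for the delayed left-hand side to reach $r$ by essential steps followed by internal ones. The reductions in the arguments must be standard too.

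**Example 6.5 (Stability cannot be dropped in general).** Without β, each of $\{f\,b\mapsto c\}$ and $\{g\,X\mapsto X\}$ factorizes. The first rule is admissible because no step produces $b$, and the second is direct. In their union, $f(g\,b)\to_if\,b\to_ec$ cannot be factorized.

With β, modularity fails again if left-hand sides can match arbitrary applications. Take

$$R_1=\beta\cup\{f(\lambda x.Z[x])\mapsto c,\ \ f(X\,Y)\mapsto c\},\qquad R_2=\beta\cup\{d\mapsto\lambda x.x\}.$$

The rules of $R_2$ are direct. In $R_1$, suppose $t\Rightarrow f\,s$, where $s$ is an abstraction or an application. By inversion, $t\to_e^*f\,u$ with $u\Rightarrow s$. Variables and constants are irreducible in $R_1$, so $u$ is an abstraction or an application, and $f\,u\to_ec$. Thus $R_1$ factorizes by Lemma 2.3. But in $R_1\cup R_2$ we have $f\,d\to^*c$, while $f\,d$ has no essential step.

## 7 Further Applications: Probabilistic Calculi

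Probabilistic λ-calculi [24] were the motivation for the technique of [3]. They rewrite *multi-distributions*, which are finite multisets $[q_1t_1,\dots,q_nt_n]$ of weighted terms.

**Probabilistic Rules.** A *probabilistic rule* has the form $\ell\mapsto[q_1r_1,\dots,q_nr_n]$. Here $n\ge2$, the weights are positive with sum 1, and each $\ell\mapsto r_j$ is a rule. A *probabilistic calculus* $(R,P)$ consists of a calculus $R$ and a set $P$ of such rules. A step rewrites one component, in one of two ways:

- It replaces $q\,t$ by $q\,t'$, where $t\to t'$ in $R$. The step is essential or internal as in $R$.
- It replaces $q\,E\langle\ell\sigma\rangle$, with $E$ essential, by the components $qq_j\,E\langle r_j\sigma\rangle$. The step is essential.

As in [24], choices are made only in essential contexts.

**The Test.** Lift $\rightsquigarrow$ to multi-distributions of sources, allowing probabilistic steps too. A probabilistic rule *passes the test* if

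$$[1\,D_\varepsilon]\rightsquigarrow^*[q_1M_1,\dots,q_nM_n]\quad\text{with } M_j\Rightarrow_\ell r_j\text{ in }R\text{ for every }j.$$

The calculus $(R,P)$ passes the test if $R$ and all the rules of $P$ do. It is a *pattern extension* if $R$ is one and every $\ell\mapsto r_j$ from $P$ is a pattern rule.

**Theorem 7.1 (Probabilistic modularity).**

1. A probabilistic calculus that passes the test factorizes, and such calculi are closed under unions.
2. $(R,P)$ passes the test if and only if $(R^+,P)$ factorizes.
3. A probabilistic pattern extension passes the test if and only if it factorizes. Hence any union of factorizing probabilistic pattern extensions factorizes.

The proof is in Appendix B.

For example, let $\oplus$ be an unmarked binary symbol without active arguments. Fair choice $X\oplus Y\mapsto[\frac12X,\frac12Y]$ passes the test, by unfolding the root, firing the rule, and unfolding the two results. So it can be added to every stable calculus. For $\beta_v$ this gives the weak factorization theorem of [24]. With no further check, it gives the same theorem for the shuffling calculus with fixpoints and fair choice.

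## 8 Conclusions and Discussions

**Summary.** For extensions of the λ-calculus by pattern rules, factorization is equivalent to one finite derivation per rule. These derivations survive the addition of rules, so factorizing extensions can be combined freely. For general rewriting systems with binders, the same test characterizes stability, and a single fresh projection detects every failure of stability.

**The Role of β.** In proofs of factorization, β is usually the difficult component. Here its own proof is one line (Example 3.2), and it is the reason why modularity holds (Example 6.5).

**Scope.** Our results concern syntactic rule schemes, whereas the abstract theorem of [3] applies to arbitrary relations. They also require essential positions to be determined by the context. Leftmost-outermost and least-level reduction depend on which redexes exist, so they change when rules are added [10], and we do not treat them. Finally, outside pattern extensions the test characterizes stability, which is strictly stronger than factorization.

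## Appendix A: Omitted Proofs

### A.1 Standard Reduction (Lemma 2.2)

Reflexivity is by induction on terms. Inversion removes the final uses of (exp) from a derivation. Substitution is by induction on the derivation, using Property 2.1.

Sorting is also by induction on the derivation, and only (cong) needs an argument. Suppose $t_j\to_e^*u_j\to_i^*s_j$ for each $j$. Since $u_j$ and $s_j$ have the same root, one is a value exactly when the other is. Let $O$ be the set of enabled arguments of $f(\vec s)$. We reduce $f(\vec t)$ in three phases.

1. For $j\in O$, from left to right, perform $t_j\to_e^*u_j$. These steps are essential. Indeed, if $f$ is sequential, the active arguments to the left of $j$ lie in $O$ and have already been reduced to values.
2. For $j\in O$, perform $u_j\to_i^*s_j$. These steps remain internal.
3. For $j\notin O$, perform $t_j\to^*s_j$. Either $j$ is not active, or $f$ is sequential and some active argument of $f(\vec s)$ to the left of $j$ is not a value. The first such argument lies in $O$, so it is already in place. In both cases the steps are internal. ∎

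### A.2 Head and Weak Head Factorization (Lemma 5.1)

Weak head steps are head steps. In a term that is not an abstraction, the two notions coincide.

Assume head factorization, and consider a factorized reduction. Its head steps are weak head steps until an abstraction is reached. Abstractions are not redexes, so all later terms are abstractions and no later step is a weak head step. Non-head steps are never weak head steps. So the reduction is also factorized for weak head steps.

Assume weak head factorization, let $t\to^*s$, and argue by induction on $s$. We have $t\to_e^*u\to_i^*s$. If $s$ is not an abstraction, neither is any term of the second phase, so its steps are non-head. If $s=\lambda x.s'$, then $u=\lambda x.u'$ with $u'\to^*s'$. Apply the induction hypothesis. Placing the resulting reduction under $\lambda x$ preserves both head and non-head steps. ∎

### A.3 Direct Rules (Proposition 6.1)

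Starting from $D_\varepsilon$, unfold the delays at the essential positions of $\ell$, depth first and from left to right. When the turn of $p$ comes, the active arguments to the left of its path have been unfolded. They are values whenever the corresponding subterms of $\ell$ are. So each unfolding takes place in an essential context.

The result is an instance $\ell\rho$. If $Z[\vec x]$ occurs at $p$, then $\rho(Z)$ is $\vec x.Z_p[\vec y_p]$ when $p$ is essential, and $\vec x.D_p[\vec y_p]$ otherwise. This is a valuation: $p$ is the only occurrence of $Z$, the list $\vec x$ is a permutation of $\vec y_p$, and the second case arises only for unmarked $Z$.

Fire the rule to obtain $r\rho$. Finally, $N\rho\Rightarrow_\ell N$ holds for every target $N$, by induction on $N$. At a metavariable, unfold the delay if there is one and apply (leaf). ∎

## Appendix B: Probabilistic Calculi (Theorem 7.1)

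Throughout, $\Rightarrow$ is the standard reduction of $R$.

**Lemma B.1.** Let $E$ be essential and $t\Rightarrow E\langle s_0\rangle$. Then $t\to_e^*E'\langle t_0\rangle$, where $E'$ is essential and $t_0\Rightarrow s_0$. Moreover, $E'\langle t_1\rangle\Rightarrow E\langle s_1\rangle$ whenever $t_1\Rightarrow s_1$.

*Proof.* By induction on $E$, the empty case being trivial. Let $E\langle s_0\rangle=f(\vec s)$, with the hole in argument $k$. By inversion, $t\to_e^*f(\vec t)$ with $t_j\Rightarrow s_j$.

If $f$ is sequential, the active $s_j$ with $j<k$ are values. By inversion, the corresponding $t_j$ reduce essentially to values $t'_j\Rightarrow s_j$. Perform these reductions from left to right. Argument $k$ is now enabled, and we conclude by the induction hypothesis and (cong). ∎

**Soundness.** Assume that $(R,P)$ passes the test. Write $\mathbf m\Rightarrow\mathbf n$ if some weight-preserving bijection relates the components of $\mathbf m$ and $\mathbf n$ by $\Rightarrow$. We show that

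$$\mathbf m\to^*\mathbf n\quad\text{implies}\quad\mathbf m\to_e^*\mathbf m'\Rightarrow\mathbf n\ \text{ for some }\mathbf m',$$

by induction on the length of the reduction.

If the last step is an $R$-step, keep the same $\mathbf m'$. This works because $\Rightarrow$ equals $\to^*$ on terms, by Theorem 3.3 and Lemma 2.3.

Otherwise the last step fires a probabilistic rule in a component $E\langle\ell\sigma\rangle$. Let $t$ be the corresponding component of $\mathbf m'$. Lemma B.1 gives $t\to_e^*E'\langle t_0\rangle$ with $t_0\Rightarrow\ell\sigma$. Build the valuation $\theta$ from $t_0$ as in Theorem 3.3. Probabilistic steps are closed under valuations. Together with (1), this turns the reduction in the test into

$$[1\,t_0]\to_e^*[q_1M_1\theta,\dots,q_nM_n\theta],\qquad\text{with } M_j\theta\Rightarrow r_j\sigma.$$

Perform this reduction inside $E'$, and apply the last part of Lemma B.1. This completes the induction.

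Finally, sorting each component of $\mathbf m'\Rightarrow\mathbf n$ gives $\mathbf m'\to_e^*\cdot\to_i^*\mathbf n$. Closure under unions holds because derivations survive the addition of rules. This proves item 1, and the "only if" parts of items 2 and 3.

**Completeness.** Let $R'$ be $R^+$ for item 2, and $R$ for item 3. Assume that $(R',P)$ factorizes.

Probabilistic steps increase the number of components, and no step decreases it. So reductions between singletons are exactly the reductions of $R'$, and $R'$ factorizes. By Theorem 4.4 or Theorem 5.2, $R$ passes the test.

Now take a rule $\ell\mapsto[q_jr_j]_j$ of $P$, with the coding of Lemma 4.3 or Theorem 5.2. That construction depends only on $\ell$. Condition (C2) extends to probabilistic steps by the same argument, applying Lemma 4.2 to each right-hand side. By (C1),

$$[1\,\overline{D_\varepsilon}]\to^*[q_j\,\overline{r_j}]_j.$$

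Factorize this reduction, and read its essential part back by (C2). Internal steps preserve the number of components and their weights. So we obtain $[1\,D_\varepsilon]\rightsquigarrow^*[q_jM_j]_j$, with $\overline{M_j}\to^*\overline{r_j}$ in $R'$. Lemma 4.1 gives $M_j\Rightarrow_\ell r_j$ for every $j$, and the rule passes the test. ∎
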